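\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\tint}{\mathrm{int}\,}
\newcommand{\bd}{\mathrm{bd}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Classification of homeomorphism groups with the Whitney topology]{Topological classification of homeomorphism groups\\ of non-compact manifolds with the Whitney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{57N20; 57S05; 58D05; 54H11}
\keywords{Homeomorphism group, Whitney topology, box product, open embedding, Homeomorphism Group Problem}

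\begin{document}
\baselineskip 5mm

\begin{abstract}
Let $M$ be a non-compact topological $n$-manifold without boundary, and let $\HH_c(M)$ be its group of compactly supported homeomorphisms with the Whitney topology. We prove that $\HH_c(M)$ is homeomorphic to an open subspace of $\HH_c(\IR^n)$, and that for fixed $n$ two such groups are homeomorphic if and only if they are homotopy equivalent. The same holds for their identity components. We also prove that the full homeomorphism group of $M$ is locally homeomorphic to the box power of the homeomorphism group of the sphere $S^n$. These results hold in every dimension. They were known for $n\le 2$, where homeomorphism groups of compact manifolds are Hilbert manifolds. Our proofs do not depend on the answer to the Homeomorphism Group Problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topological types of homeomorphism groups of non-compact manifolds. We fix $n\ge1$. An $n$-manifold is non-empty, Hausdorff and second countable. It need not be connected, and it has no boundary unless we say so. For an $n$-manifold $M$, let $\HH(M)$ be the group of homeomorphisms with the Whitney topology, $\HH_c(M)$ the subgroup of those with compact support, and $\HH_0(M)$ the identity component. The last group is an open subgroup of $\HH_c(M)$ \cite{BMSY1}. We write $\approx$ for homeomorphism.

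In the smooth category, Banakh and Yagasaki \cite{BY} proved that the group $\DD_c(M)$ of compactly supported diffeomorphisms of a non-compact manifold is homeomorphic to an open subspace of $l_2\times\IR^\infty$. By a theorem of Mine and Sakai \cite{MS}, its topological type is then determined by its homotopy type. For homeomorphism groups the corresponding results were obtained in dimensions one and two \cite{BMS, BMSY1, BMSY2}. Banakh, Mine, Sakai and Yagasaki conjectured in \cite{BMSY1} that in all dimensions the pair $(\HH(M),\HH_c(M))$ is locally homeomorphic to the pair $(\square^\w l_2,\cbox^\w l_2)$, formed by the box power and the small box power of $l_2$.

The proofs in \cite{BY, BMSY2} apply the criterion of \cite{BMRSY} to the subgroups with support in a fixed compact set. These subgroups must be Hilbert manifolds, and each must be locally topologically complemented in the next. For homeomorphisms in dimension $n\ge3$, the first requirement is the Homeomorphism Group Problem \cite{West}. The second asks for local sections of restriction maps, which we do not know how to construct. We show that the classification holds without either requirement, once the model $l_2\times\IR^\infty$ is replaced by $\HH_c(\IR^n)$.

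\begin{theorem}\label{thm_main}
Suppose $M$ and $M'$ are non-compact $n$-manifolds, and $G\subset\HH_c(M)$ and $G'\subset\HH_c(M')$ are open subgroups.
\begin{enumerate}
\item $G$ is homeomorphic to $G\times\HH_c(\IR^n)$ and to an open subspace of $\HH_c(\IR^n)$.
\item $G$ and $G'$ are homeomorphic if and only if they are homotopy equivalent.
\end{enumerate}
\end{theorem}

In particular this applies to $\HH_c(M)$ and to $\HH_0(M)$. On the way we prove the conjecture of \cite{BMSY1}, for manifolds without boundary, with $\HH(S^n)$ in place of $l_2$.

\begin{theorem}\label{thm_local}
For every non-compact $n$-manifold $M$, the pair $(\HH(M),\HH_c(M))$ is locally homeomorphic at $\id_M$ to $(\square^\w\HH(S^n),\cbox^\w\HH(S^n))$.
\end{theorem}

For a compact manifold $N$ with boundary, $\HH(N;\partial N)$ denotes the group of homeomorphisms fixing $\partial N$ pointwise.

\begin{corollary}\label{cor_types}\mbox{}
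\begin{enumerate}
\item If $M$ is a non-compact $n$-manifold and $\HH_0(M)$ is contractible, then $\HH_0(M)\approx\HH_c(\IR^n)$.
\item Let $N,N'$ be compact $n$-manifolds with non-empty boundary. Then $\HH_c(\Int N)\approx\HH_c(\Int N')$ if and only if $\HH(N;\partial N)$ and $\HH(N';\partial N')$ are homotopy equivalent.
\item Let $N,N'$ be closed $n$-manifolds. Then $\HH(N)\times\HH_c(\IR^n)\approx\HH(N')\times\HH_c(\IR^n)$ if and only if $\HH(N)$ and $\HH(N')$ are homotopy equivalent.
\end{enumerate}
\end{corollary}

The Homeomorphism Group Problem matters here only for identifying the one model space.

\begin{corollary}\label{cor_HGP}
For each $n$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\HH(N)$ is an $l_2$-manifold for some (equivalently, every) closed $n$-manifold $N$.
\item[(b)] $(\HH(M),\HH_c(M))$ is locally homeomorphic at $\id_M$ to $(\square^\w l_2,\cbox^\w l_2)$ for some (equivalently, every) non-compact $n$-manifold $M$.
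\item[(c)] $\HH_c(\IR^n)\approx l_2\times\IR^\infty$.
\end{itemize}
\end{corollary}

These conditions hold for $n\le2$ (see \cite{BMSY1}). We do not decide them for $n\ge3$, and we do not know whether the factor $\HH_c(\IR^n)$ can be dropped from Corollary~\ref{cor_types}\,(3).

The proofs rest on three observations. First, the dilations of $\IR^n$ give $\HH_c(\IR^n)$ a radial structure like that of a locally convex space. This is enough for a classification theory without ANR hypotheses (Section~2). Second, a homeomorphism can be cut off to a slightly enlarged ball, equivariantly for the group of the original ball (Section~3). Third, such cut-offs, taken in disjoint balls of $M$, can be placed so that they overlap in another manifold and then multiplied. The error in the collar of one ball is corrected inside another, and the product map splits off a topological factor (Section~4).

\section{Open subspaces of conical groups}

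In this section we prove an abstract form of Theorem~\ref{thm_main}. The outline follows Mazur's stable equivalence theorem \cite{Mazur}; for the classical infinite-dimensional theory over linear models see \cite{Hen, HS}.

All spaces in this section are regular and have a countable network. This class is closed under subspaces, finite products and countable small box products. Its members are hereditarily Lindel\"of, hence paracompact. For a countable open cover $(O_k)$ of such a space there are \emph{plateau functions} $t_k$ with values in $[0,1]$: their supports are locally finite, the support of $t_k$ lies in $O_k$, and the interiors of the sets $t_k^{-1}(1)$ cover the space.

The box product $\square_k X_k$ is the Cartesian product with the topology generated by all products of open sets. For pointed spaces, $\cbox_k X_k$ is its subspace of sequences that are eventually at the base point. A group is pointed by its neutral element $e$.

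Let $L$ be a topological group with a continuous map $[0,\infty)\times L\to L$, $(\lambda,a)\mapsto\delta_\lambda a$, such that $\delta_1a=a$, $\delta_0a=e$ and $\delta_\lambda\delta_\mu=\delta_{\lambda\mu}$. A \emph{gauge} is a continuous function $p:L\to[0,\infty)$ with $p(\delta_\lambda a)=\lambda p(a)$ and $p^{-1}(0)=\{e\}$. We call $L$ \emph{conical} if
\begin{itemize}
\item[(C1)] the sets $\{p<1\}$, where $p$ is a gauge, form a neighborhood base at $e$, and
\item[(C2)] a gauge $|\cdot|$ is given with $|ab|\le|a|+|b|$ and $|a^{-1}|=|a|$.
\end{itemize}
For example, $l_2$ is conical. If $L$ is conical, then so are $L\times L$ and $\cbox^\w L$, with coordinatewise dilations and maxima of gauges.

\begin{theorem}\label{thm_crit}
Let $L$ be a non-trivial conical group such that $\cbox^\w L$ is locally homeomorphic to $L$. Let $G$ and $G'$ be topological groups locally homeomorphic to $L$. Then:
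\begin{enumerate}
\item $L\approx L\times L$.
\item $G\times L$ is homeomorphic to an open subspace of $L$.
\item If $G$ and $G'$ are homotopy equivalent, then $G\times L\approx G'\times L$.
\end{enumerate}
\end{theorem}

For a space $Y$ and a conical group $L$, we call $Y\times\{e\}$ the \emph{core} of $Y\times L$ and put $D_R=Y\times\{a:|a|\le R\}$. A set is \emph{bounded} if it lies in some $D_R$. An open embedding $Y\times L\to Y'\times L'$ is \emph{tame} if it maps closed bounded sets to closed bounded sets. A homeomorphism is \emph{bi-tame} if it and its inverse are tame.

\begin{lemma}\label{lem_radial}
Let $V$ be a neighborhood of the core of $Y\times L$, and let $R>0$.
\begin{enumerate}
\item There is a tame open embedding $c:Y\times L\to Y\times L$ that fixes the core and has image in $V$.
\item There is a homeomorphism of $Y\times L$, supported in $D_{R+1}$ and equal to the identity near the core, that maps $D_R$ into $V$.
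\end{enumerate}
\end{lemma}

\begin{proof}
Choose a countable open cover $(O_k)$ of $Y$ and gauges $p_k$ with $O_k\times\{p_k\le1\}\subset V\cap D_R$. Using plateau functions, put $p(y,a)=\sum_kt_k(y)p_k(a)$. Then $p$ is continuous, each $p(y,\cdot)$ is a gauge, and $\{p\le1\}\subset V\cap D_R$.

(1) Put $c(y,a)=(y,\delta_{1/(1+p(y,a))}a)$. This is a homeomorphism onto $\{p<1\}$. For each $S>0$ the set $c(D_S)=\{(y,a):|a|\le S(1-p(y,a))\}$ is closed in $Y\times L$, so $c$ is tame.

(2) Parametrize each ray $\{(y,\delta_\lambda a):\lambda\ge0\}$, $a\neq e$, by the gauge $|\cdot|$. It meets $\{p=1\}$ at the parameter $s_0=|a|/p(y,a)\le R$. On this ray use the homeomorphism that fixes $[0,s_0/2]\cup[R+1,\infty)$, sends $R$ to $s_0$, and is linear on the two remaining intervals. The resulting bijection and its inverse are continuous off the core, and they are the identity on $\{p\le1/2\}$.
\end{proof}

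\begin{lemma}\label{lem_tube}
Let $\varphi$ be a homeomorphism from an open neighborhood $V$ of the core of $Y\times L$ onto an open subset of $Y'\times L'$. If the image of the core is closed and bounded, then some tame open embedding $Y\times L\to Y'\times L'$ agrees with $\varphi$ on the core.
\end{lemma}

\begin{proof}
By normality, the image of the core has a bounded open neighborhood $W$ whose closure lies in $\varphi(V)$. Take $c$ from Lemma~\ref{lem_radial}\,(1) with image in $\varphi^{-1}(W)$. A closed subset of $Y\times L$ lying in $\varphi^{-1}(W)$ has a closed image in $Y'\times L'$. Hence $\varphi c$ is tame.
\end{proof}

The next lemma is a version of the uniqueness of open cone neighborhoods \cite{Kwun, Sieb}.

\begin{lemma}\label{lem_ext}
Let $\varphi:Y\times L\to Y\times L'$ be a tame open embedding with $\varphi(y,e)=(y,e)$ for all $y$. For every $R>0$ there is a bi-tame homeomorphism $Y\times L\to Y\times L'$ that agrees with $\varphi$ on $D_R$.

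In particular, two locally homeomorphic conical groups are homeomorphic by a bi-tame homeomorphism.
\end{lemma}

\begin{proof}
Write $D'_m$ for the sets $D_m$ in $Y\times L'$. Let $m$ be any number with $\varphi(D_{R+1})\subset D'_m$. By Lemma~\ref{lem_radial}\,(2) there is a homeomorphism $\alpha$, supported in $D'_{m+1}$ and fixing a neighborhood $V$ of the core, with $\alpha(D'_m)\subset\varphi(D_{R+1})$. There is also a homeomorphism $\beta_0$ of $Y\times L$, supported in $D_{R+1}$, with $\beta_0(D_R)\subset\varphi^{-1}(V)$. Since $\varphi$ is open and $\varphi(D_{R+1})$ is closed, $\varphi\beta_0\varphi^{-1}$ extends by the identity to a homeomorphism $\beta$ of $Y\times L'$.

The homeomorphism $\gamma=\beta^{-1}\alpha^{-1}\beta$ has bounded support and fixes $\varphi(D_R)$ pointwise. Since $\beta$ preserves both $\varphi(D_{R+1})$ and $D'_m$, we have $\gamma\varphi(D_{R+1})\supset D'_m$.

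Iterating this step gives tame open embeddings $\varphi=\varphi_0,\varphi_1,\dots$ with
$$\varphi_{k+1}=\varphi_k\ \text{ on }D_{R+k},\qquad \varphi_{k+1}(D_{R+k+1})\supset D'_k .$$
Their limit is the required homeomorphism. For the last assertion, take $Y$ to be a point and use Lemma~\ref{lem_tube}.
\end{proof}

\begin{lemma}\label{lem_limit}
Let $X=Y\times L$, and let $\varphi:X\to X$ be an open embedding that agrees on each $D_R$ with some bi-tame homeomorphism of $X$. Then the direct limit of $X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots$ is homeomorphic to $X$.
\end{lemma}

\begin{proof}
Denote the copies of $X$ by $X_1,X_2,\dots$; they form an increasing open cover of the limit. We choose bi-tame homeomorphisms $f_k:X\to X_k$ and an increasing sequence $R_k\to\infty$, starting with $f_1=\id$. Given $f_k$, take $R_k$ so large that $f_k(D_{R_k})$ contains the images in $X_k$ of the sets $D_k\subset X_j$ for all $j\le k$. Let $f_{k+1}=\theta f_k$, where $\theta$ is bi-tame and agrees with $\varphi$ on the bounded set $f_k(D_{R_k})$. As maps into the limit, $f_{k+1}$ and $f_k$ agree on $D_{R_k}$. The $f_k$ therefore converge to a continuous open bijection.
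\end{proof}

For the rest of this section $L$, $G$ and $G'$ are as in Theorem~\ref{thm_crit}. By Lemma~\ref{lem_ext} there is a bi-tame homeomorphism $\cbox^\w L\to L$.

\begin{lemma}\label{lem_embed}
There are a closed embedding $i:G\to L$ with bounded image, an open set $N\supset i(G)$, and a map $r:N\to G$ with $ri=\id_G$.
\end{lemma}

\begin{proof}
It suffices to embed $G$ in this way into $T=\cbox^\w(L\times L)$. By Lemma~\ref{lem_radial}\,(1), some open neighborhood $O$ of $e$ in $G$ has a homeomorphism $\chi:O\to L$ with $\chi(e)=e$. Translating it, we get charts $\chi_k:O_k\to L$, $k\in\w$, such that the sets $\{|\chi_k|<1\}$ cover $G$. Let $(\lambda_k)$ be a locally finite partition of unity subordinate to these sets. Fix $a_*\in L$ with $|a_*|=1$ and put
$$i(y)=\big(\delta_{\lambda_k(y)}a_*,\ \delta_{\lambda_k(y)}\chi_k(y)\big)_{k\in\w},$$
where the $k$-th entry is $(e,e)$ off $O_k$. This map is continuous and bounded.

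Write points of $T$ as $z=(a_k,b_k)_k$. On the open set $U_k=\{a_k\ne e\}$ define $y_k(z)=\chi_k^{-1}(\delta_{1/|a_k|}b_k)$. Then $y_k(i(y))=y$ whenever $i(y)\in U_k$. So $i$ is an embedding, and $i(G)\cap U_k=\{z\in U_k:i(y_k(z))=z\}$ is closed in $U_k$. The continuous function $\sum_k|a_k|$ equals $1$ on $i(G)$, so the closure of $i(G)$ lies in $U=\bigcup_kU_k$. Thus $i(G)$ is closed.

For $y,y'\in G$ with $y^{-1}y'\in O$ and $t\in[0,1]$, put $[y,y']_t=y\cdot\chi^{-1}(\delta_t\chi(y^{-1}y'))$. This is a path from $y$ to $y'$, constant when $y=y'$. Take plateau functions $t_k$ for the cover $(U_k)$ of $U$. Given $z$ and an index $k$ with $t_k(z)=1$, define
$$v_k=y_k(z),\qquad v_j=[v_{j+1},y_j(z)]_{t_j(z)}\quad(j=k-1,\dots,0),$$
with $v_j=v_{j+1}$ when $t_j(z)=0$. Put $r(z)=v_0$ if all these brackets are defined. The result is independent of $k$, because $[y,y']_1=y'$.

Now let $z_0=i(y)$, and choose $k$ with $t_k=1$ near $z_0$. For $j<k$, either $t_j$ vanishes near $z_0$, or $y_j$ is defined near $z_0$ and $y_j(z_0)=y$. Hence $r$ is defined and continuous near $z_0$, and $r(z_0)=y$.
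\end{proof}

The following lemma adapts Milnor's construction of stable normal microbundles \cite{Milnor}.

\begin{lemma}\label{lem_normal}
For every map $f:G\to G'$ there is a tame open embedding $F:G\times L\to G'\times L$ with $F(y,e)=(f(y),i(y))$.
\end{lemma}

\begin{proof}
Let $\kappa:O'\to O$ be a homeomorphism between open neighborhoods of $e$ in $G'$ and $G$, with $\kappa(e)=e$. The map
$$(x',a)\longmapsto(x,a),\qquad x=r(a)\cdot\kappa\big(f(r(a))^{-1}x'\big),$$
is a homeomorphism between the open sets
$$\{(x',a)\in G'\times N:f(r(a))^{-1}x'\in O'\}\quad\text{and}\quad\{(x,a)\in G\times N:r(a)^{-1}x\in O\}.$$
Follow it by the homeomorphism $(x,a)\mapsto(x,i(x)^{-1}a)$ of $G\times L$. The composite sends $(f(y),i(y))$ to $(y,e)$. The set of all points $(f(y),i(y))$ is closed and bounded in $G'\times L$, so Lemma~\ref{lem_tube} applies to the inverse of the composite.
\end{proof}

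\begin{proof}[\bf Proof of Theorem~\ref{thm_crit}]
(1) We have $L\times L\approx\cbox^\w L\times\cbox^\w L\approx\cbox^\w L\approx L$.

(2) Apply Lemma~\ref{lem_normal} to a constant map $G\to L$ and use (1).

(3) Let $f:G\to G'$ and $g:G'\to G$ be homotopy inverses, and let $i',N',r'$ be given by Lemma~\ref{lem_embed} for $G'$. Put $X=G\times L\times L$ and $X'=G'\times L\times L$. Define $\Phi:X\to X'$ by applying Lemma~\ref{lem_normal} for $f$ to the first and second coordinates, and the identity to the third. Define $\Psi:X'\to X$ by applying it for $g$ to the first and third coordinates, and the identity to the second. Both are tame open embeddings, and
$$\Phi\Psi(y,e,e)=\big(fg(y),\ ig(y),\ i'(y)\big)\qquad(y\in G').$$

We straighten this copy of $G'$ by Klee's trick \cite{Klee}. Let $h_t$ be a homotopy from $\id_{G'}$ to $fg$. Let $\tau:L\to[0,1]$ have support in $N'$ and equal $1$ on $i'(G')$. For $b\in N'$ put
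$$u(b)=h_{\tau(b)}(r'(b))\cdot r'(b)^{-1}\in G',\qquad w(b)=\delta_{\tau(b)}\,igr'(b)\in L,$$
and extend both maps by $e$ to all of $L$. Let $\theta$ be the composite of the two homeomorphisms
$$(x,a,b)\mapsto(x,a,i'(x)b)\qquad\text{and then}\qquad(x,a,b)\mapsto(u(b)x,w(b)a,b)$$
of $X'$. Since $i'$ and $w$ are bounded, $\theta$ is bi-tame by (C2). Moreover $\theta(y,e,e)=\Phi\Psi(y,e,e)$.

Lemma~\ref{lem_ext}, applied to $\theta^{-1}\Phi\Psi$, shows that $\Phi\Psi$ satisfies the hypothesis of Lemma~\ref{lem_limit}. So does $\Psi\Phi$, by the same argument with the last two coordinates interchanged. Hence the direct limit of
$$X\xrightarrow{\ \Phi\ }X'\xrightarrow{\ \Psi\ }X\xrightarrow{\ \Phi\ }X'\longrightarrow\cdots$$
is homeomorphic to both $X$ and $X'$. Now use (1).
\end{proof}

\section{Spaces of embeddings and Deformation Theorem}

Let $M$ be an $n$-manifold. The Whitney topology on $\HH(M)$ has as a base the sets $\{h:\text{the graph of $h$ lies in $W$}\}$, with $W$ open in $M\times M$. For a closed set $F\subset M$, let $\HH_F(M)$ be the subgroup of homeomorphisms supported in $F$. Spaces of embeddings carry the compact-open topology. We use the following standard facts (cf.\ \cite{BMSY1}).
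\begin{itemize}
\item[(W1)] $\HH(M)$ is a topological group. If $F$ is compact, then $\HH_F(M)$ has the compact-open topology and is separable metrizable. Hence $\HH_c(M)$ has a countable network.
\item[(W2)] If $(A_j)$ is a locally finite family of compact sets, then $h\mapsto(h|_{A_j})_j$ is continuous into the box product of the embedding spaces.
\item[(W3)] If $(F_j)$ is a discrete family of compact sets, then the natural homomorphism $\square_j\HH_{F_j}(M)\to\HH(M)$ is continuous. It maps the small box product into $\HH_c(M)$.
\item[(W4)] For any topological group $H$, multiplication $\cbox^\w H\to H$, in increasing or in decreasing order, is continuous.
\end{itemize}

The only deep result we need is the Deformation Theorem \cite[Theorem 5.1]{EK}, in the following form.

\begin{theorem}[Edwards--Kirby]\label{thm_EK}
Suppose $C\subset U\subset M$ with $C$ compact and $U$ open, and $D\subset V\subset M$ with $D$ closed and $V$ open. There are a compact set $C^+\subset U$ and a continuous map $f\mapsto\hat f\in\HH_{C^+}(M)$, defined on a neighborhood of the inclusion in the space of embeddings $U\to M$, such that
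\begin{itemize}
\item[(i)] $\hat f=f$ on $C$, and $\hat f=\id_M$ if $f$ is the inclusion;
\item[(ii)] $\hat f=\id$ on $D$ whenever $f=\id$ on $U\cap V$.
\end{itemize}
\end{theorem}

In \cite{EK} the embedding $f$ is deformed, within a compact part of $U$, to an embedding $f_1$ that is the identity on $C$. Our $\hat f$ is $ff_1^{-1}$, extended by the identity. A standard consequence is fragmentation.

\begin{lemma}\label{lem_frag}
Suppose $F_1,\dots,F_m\subset M$ have interiors covering $M$, and each $F_i$ is the union of a discrete family of compact sets. Then there are continuous maps $t\mapsto t_i\in\HH_{F_i}(M)$, defined near $\id_M$ in $\HH(M)$, such that $t=t_1\cdots t_m$. They fix $\id_M$ and take compactly supported elements to compactly supported elements.
\end{lemma}

\begin{proof}
Choose closed sets $C_i^j\subset\tint F_i$, for $i\le j\le m$, with $C_i^{j+1}\subset\tint C_i^j$ and $\bigcup_iC_i^m=M$. Suppose $t_1,\dots,t_{i-1}$ are defined and $g=(t_1\cdots t_{i-1})^{-1}t$ is the identity on $\bigcup_{l<i}C_l^{i-1}$. For each member $F$ of the $i$-th family, apply Theorem~\ref{thm_EK} to the restriction of $g$, with
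$$U=\tint F,\quad C=C_i^i\cap F,\quad D=\textstyle\bigcup_{l<i}C_l^i,\quad V=\bigcup_{l<i}\tint C_l^{i-1}.$$
Let $t_i$ be the union of the resulting homeomorphisms. It depends continuously on $t$ by (W2) and (W3), and it is compactly supported if $g$ is. The map $t_i^{-1}g$ is the identity on $\bigcup_{l\le i}C_l^i$. For $i=m$ this set is $M$.
\end{proof}

Next we define cut-offs. Let $F\subset\tint F^0$ with $F$ and $F^0$ compact, and let $\Sigma$ be a compact neighborhood of $\bd F^0$ that misses $\tint F$. Fix a compact neighborhood $C\subset\tint\Sigma$ of $\bd F^0$. If $h\in\HH(M)$ and $h|_\Sigma$ is close to the inclusion, Theorem~\ref{thm_EK} gives $\kappa(h)\in\HH_\Sigma(M)$ with $\kappa(h)=h$ on $C$. It is a continuous function of $h|_\Sigma$.

The homeomorphism $\kappa(h)^{-1}h$ is the identity on $C$. It maps $F^0$ onto itself in each of two cases:
\begin{itemize}
\item if $h$ is close to $\id_M$ in $\HH(M)$;
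\item if $F^0$ is a round ball in a chart, for then $\tint F^0$ is a component of $M\setminus\bd F^0$.
\end{itemize}
In either case we define the \emph{local cut-off}
\begin{equation}\label{eq_cut}
\rho^0(h)=\kappa(h)^{-1}h\ \text{ on }F^0,\qquad \rho^0(h)=\id\ \text{ off }F^0 .
\end{equation}
It is a continuous function of $h|_{F^0\cup\Sigma}$, and $\rho^0(\id_M)=\id_M$. An element $b\in\HH_F(M)$ is the identity on $\Sigma$, so that $\kappa(hb)=\kappa(h)$ and
\begin{equation}\label{eq_equiv}
\rho^0(hb)=\rho^0(h)\,b .
\end{equation}

For balls, the Alexander trick extends the cut-off to all homeomorphisms. This is akin to the canonical Schoenflies theorem \cite{Gauld}.

\begin{lemma}\label{lem_cut}
Let $B\subset B^+$ be distinct concentric closed balls in a chart of $M$. Put $F=B$ and $\Sigma=B^+\setminus\tint B$, and let $F^0$ be the concentric ball of mean radius. There is a map $\rho:\HH(M)\to\HH_{B^+}(M)$ such that
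\begin{itemize}
\item[(i)] $\rho(h)$ is a continuous function of $h|_{B^+}$;
\item[(ii)] $\rho(hb)=\rho(h)b$ for all $h\in\HH(M)$ and $b\in\HH_B(M)$;
\item[(iii)] $\rho(h)=\rho^0(h)$ if $h|_\Sigma$ is sufficiently close to the inclusion.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\EE=\{h|_\Sigma:h\in\HH(M)\}$, a separable metrizable space. For $g\in\HH(M)$, the map $h\mapsto\rho^0(g^{-1}h)$ is defined when $h|_\Sigma$ is near $g|_\Sigma$, and it satisfies (i) and (ii) there. So $\EE$ has an open cover $(\U_k)_{k\ge1}$ with maps $\rho_k$ satisfying (i) and (ii) for $h|_\Sigma\in\U_k$, and with $\rho_1=\rho^0$. Choose plateau functions $t_k$ for this cover, such that $t_1=1$ and all other $t_k$ vanish near the inclusion. We regard $t_k$ as a function of $h$; it is unchanged when $h$ is replaced by $hb$.

Let $\delta_t$, $0\le t\le1$, be the Alexander contraction of $\HH_{B^+}(M)$, where $\delta_1$ is the identity and $\delta_0$ is constant at $\id_M$. Put $\sigma_0=\id_M$ and
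$$\sigma_k=\delta_{t_k}\big(\rho_k\,\sigma_{k-1}^{-1}\big)\cdot\sigma_{k-1},$$
with $\sigma_k=\sigma_{k-1}$ where $t_k=0$. Locally this sequence stabilizes, and its limit $\rho$ satisfies (i) and (iii).

If $t_k(h)=1$, then $\sigma_k=\rho_k$ on the coset $h\HH_B(M)$, so $\sigma_k$ satisfies (ii) there. If $\sigma_{k-1}$ satisfies (ii) on this coset and $t_k(h)>0$, then $\rho_k\sigma_{k-1}^{-1}$ is constant on it, so $\sigma_k$ also satisfies (ii). Hence $\rho$ satisfies (ii).
\end{proof}

\section{Homeomorphism groups of non-compact manifolds}

From now on $L=\HH_c(\IR^n)$. Three propositions will let us apply Theorem~\ref{thm_crit}.

A \emph{pointed pair} is a pair of spaces $(X,X_c)$ with a base point in $X_c$. We write $P\sim P'$ if some open neighborhoods of the base points of $P$ and $P'$ are homeomorphic as pointed pairs. The box product of pointed pairs $(X_k,X_{k,c})$ is the pair $(\square_kX_k,\cbox_kX_{k,c})$. Finite products and countable box products respect $\sim$. Put $P(M)=(\HH(M),\HH_c(M))$, pointed by $\id_M$.

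\begin{proposition}\label{prop_cone}
The group $L$ is conical, with $(\delta_\lambda h)(x)=\lambda h(x/\lambda)$ for $\lambda>0$, $\delta_0h=\id$, and $|h|=\sup_x\|h(x)-x\|$.
\end{proposition}

\begin{proposition}\label{prop_local}
If $M$ is a non-compact $n$-manifold and $N$ is any $n$-manifold, then $P(M)\sim A\times P(N)$ for some pointed pair $A$.
\end{proposition}

\begin{proposition}\label{prop_global}
If $M$ is a non-compact $n$-manifold and $G$ is an open subgroup of $\HH_c(M)$, then $G\approx A\times L$ for some space $A$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition~\ref{prop_cone}]
For a continuous non-increasing function $\varepsilon:[0,\infty)\to(0,\infty)$ put
$$\nu_\varepsilon(h)=\sup_{x}\frac{\|h(x)-x\|}{\varepsilon(\|x\|)} .$$
Each $\nu_\varepsilon$ is continuous on $L$, and the sets $\{\nu_\varepsilon<1\}$ form a neighborhood base at $\id$. For $0\le\lambda\le\Lambda$ we have
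\begin{equation}\label{eq_dil}
\nu_\varepsilon(\delta_\lambda h)\le\lambda\,\nu_{\varepsilon'}(h),\qquad\text{where }\varepsilon'(s)=\varepsilon(\Lambda s).
\end{equation}
So the homomorphisms $\delta_\lambda$, $\lambda\le\Lambda$, are equicontinuous at $\id$. For fixed $h$, the path $\lambda\mapsto\delta_\lambda h$, $0\le\lambda\le\Lambda$, is continuous for the uniform metric and has supports in a fixed ball. Hence $(\lambda,h)\mapsto\delta_\lambda h$ is continuous.

By \eqref{eq_dil} with $\Lambda=1$, for $h\ne\id$ the function $\lambda\mapsto\nu_\varepsilon(\delta_\lambda h)$ increases strictly from $0$ to $\infty$. Let $p_\varepsilon(h)=1/\lambda$, where $\nu_\varepsilon(\delta_\lambda h)=1$, and let $p_\varepsilon(\id)=0$. For $\mu>0$ the sets
$$\{p_\varepsilon<\mu\}=\{\nu_\varepsilon\circ\delta_{1/\mu}<1\},\qquad\{p_\varepsilon>\mu\}=\{\nu_\varepsilon\circ\delta_{1/\mu}>1\}$$
are open. Thus $p_\varepsilon$ is a gauge with $\{p_\varepsilon<1\}=\{\nu_\varepsilon<1\}$, which gives (C1). The gauge for $\varepsilon\equiv1$ is $|\cdot|$, and it satisfies (C2).
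\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop_local}]
Put $m=n+1$. By Ostrand's theorem \cite{Ostrand}, $N$ has an open cover by $m$ countable discrete families $(O_{ik})_k$, $1\le i\le m$, of sets with compact closure in a chart. Choose compact subsets $F_{ik}$, $F'_{ik}$, $F^0_{ik}$, $\Sigma_{ik}$ of $O_{ik}$ such that
\begin{itemize}
\item the interiors of the $F_{ik}$ cover $N$;
\item $F_{ik}\subset\tint F'_{ik}$ and $F'_{ik}\subset\tint F^0_{ik}$;
\item $\Sigma_{ik}$ is a neighborhood of $\bd F^0_{ik}$ disjoint from $F'_{ik}$.
\end{itemize}
Put $F_i=\bigcup_kF_{ik}$ and $F_i'=\bigcup_kF'_{ik}$. Since $M$ is non-compact, there are open embeddings $e_{ik}:O_{ik}\to M$ whose images, for all $i$ and $k$ together, form a discrete family.

In what follows all homeomorphisms are taken close to the identity, and all maps are considered as germs there. For $h\in\HH(M)$, form the local cut-off \eqref{eq_cut} for the sets $e_{ik}(F'_{ik})$, $e_{ik}(F^0_{ik})$ and $e_{ik}(\Sigma_{ik})$. Carry it to $N$ by $e_{ik}^{-1}$, and take the union over $k$. This defines $h_i\in\HH(N)$. Conversely, the maps $e_{ik}$ carry $b\in\HH_{F_i'}(N)$ to an element $\iota_i(b)\in\HH(M)$. By (W2) and (W3), both constructions are continuous and preserve compactness of supports. By \eqref{eq_equiv} and the disjointness of the images,
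$$(h\,\iota_i(b))_i=h_ib,\qquad(h\,\iota_i(b))_j=h_j\quad(j\ne i).$$

Put $r(h)=h_m\cdots h_1$ and $v_i(h)=h_{i-1}\cdots h_1$. For $t\in\HH_{F_i}(N)$, the conjugate $v_i(h)\,t\,v_i(h)^{-1}$ is supported in $F_i'$. So we may define
$$h*_it=h\cdot\iota_i\big(v_i(h)\,t\,v_i(h)^{-1}\big).$$
Then $v_i(h*_it)=v_i(h)$, and therefore
$$r(h*_it)=r(h)\,t,\qquad(h*_it)*_it^{-1}=h .$$

Let $t=t_1\cdots t_m$ be the decomposition of $t\in\HH(N)$ given by Lemma~\ref{lem_frag}, and put $Z=r^{-1}(\id_N)$. Performing operations from left to right, define
\begin{align*}
Z\times\HH(N)\to\HH(M):&\quad(a,t)\mapsto a*_1t_1*_2\cdots*_mt_m,\\
\HH(M)\to Z\times\HH(N):&\quad h\mapsto\big(h*_mt_m^{-1}*_{m-1}\cdots*_1t_1^{-1},\ t\big),\ \text{ where }t=r(h).
\end{align*}
These germs are continuous, preserve base points, and are inverse to each other. Both preserve compactness of supports. So we can take $A=(Z,Z\cap\HH_c(M))$.
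\end{proof}

The last proof is local, because $v_i(h)$ must not move $F_i$ out of $F_i'$. To obtain a global factor we use nested balls, each of which is preserved by all the earlier cut-offs.

\begin{proof}[\bf Proof of Proposition~\ref{prop_global}]
Let $B(s)\subset\IR^n$ be the closed ball of radius $s$ about the origin, and put $L_s=\HH_{B(s)}(\IR^n)$. Choose open embeddings $e_j:\IR^n\to M$, $j\ge1$, whose images form a discrete family.

(i) \emph{A map $r:G\to L$.} Apply Lemma~\ref{lem_cut} to $e_j(B(3j))\subset e_j(B(3j+1))$, and carry the cut-off of $h\in G$ back by $e_j^{-1}$. This gives $h_j\in L_{3j+1}$, with $h_j=\id$ for large $j$. Put
$$u_0(h)=\id,\qquad u_j(h)=h_j\cdots h_1\in L_{3j+1},$$
and let $r(h)$ be the eventual value of $u_j(h)$. By (W2) and (W4), $r$ is continuous. Let $\iota_j:L_{3j}\to\HH_c(M)$ be the homomorphism induced by $e_j$. Its image is connected, so it lies in $G$.

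(ii) \emph{Moving the fibers of $r$.} Let $\W$ be the group of eventually constant sequences $w=(w_j)_{j\ge1}$ with $w_j\in L_{3j}$, multiplied termwise. Put $w_0=\id$, and let $w_\infty$ be the eventual value. For $h\in G$ define
$$k_j=u_{j-1}(h)\,w_jw_{j-1}^{-1}\,u_{j-1}(h)^{-1},\qquad h*w=h\cdot\prod_j\iota_j(k_j).$$
All factors of $k_j$ lie in $L_{3j}$, and $k_j=\id$ for large $j$, so $h*w\in G$ is defined. By Lemma~\ref{lem_cut}\,(i) and (ii), $(h*w)_j=h_jk_j$. Induction on $j$ gives
$$u_j(h*w)=h_jk_j\,u_{j-1}(h)\,w_{j-1}=u_j(h)\,w_j .$$
In particular $r(h*w)=r(h)w_\infty$. The same formula shows that the elements $k_j$ for the pair $(h*w,w^{-1})$ are the inverses of those for $(h,w)$. Hence $(h*w)*w^{-1}=h$.

(iii) \emph{A section of $w\mapsto w_\infty$.} Let $s_j:L\to L_{3j}$ be the cut-off of Lemma~\ref{lem_cut} for $B(3j-1)\subset B(3j)$ in $\IR^n$. For each $z\in L$ we have $s_j(z)=z$ for large $j$. So $s(z)=(s_j(z))_j$ lies in $\W$ and $s(z)_\infty=z$. With $A=r^{-1}(\id)$, the maps
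$$A\times L\to G,\ \ (a,z)\mapsto a*s(z),\qquad\text{and}\qquad G\to A\times L,\ \ h\mapsto\big(h*s(r(h))^{-1},\,r(h)\big),$$
are inverse bijections.

(iv) \emph{Continuity.} It remains to show that $(h,z)\mapsto h*s(z)^{\pm1}$ is continuous on $G\times L$. By (W3), it suffices to show that the sequence $(k_j)$ depends continuously on $(h,z)$ as a point of $\cbox_jL_{3j}$. Each single $k_j$ is continuous, so the issue is the behavior for large $j$.

For $j\ge2$ let $E_j=B(3j)\setminus\tint B(3j-5)$. These shells form a locally finite family. Suppose $z|_{E_j}$ is close enough to the inclusion. Then $s_j(z)$ and $s_{j-1}(z)$ are given by \eqref{eq_cut}: for $l=j-1,j$, we have $s_l(z)=\kappa_l^{-1}z$ on $B(3l-\frac12)$ and $s_l(z)=\id$ elsewhere. Here $\kappa_l$ is supported in $B(3l)\setminus\tint B(3l-1)$, is close to the identity, and is a continuous function of $z|_{E_j}$. Direct substitution gives the following table; both products are the identity outside $B(3j-\frac12)$.
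$$
\begin{array}{l|cc}
 & \text{on }B(3j-\tfrac72) & \text{on }B(3j-\tfrac12)\setminus B(3j-\tfrac72)\\[2pt]\hline
s_j(z)\,s_{j-1}(z)^{-1} & \kappa_{j-1} & \kappa_j^{-1}z\\
s_j(z)^{-1}s_{j-1}(z) & z^{-1}\kappa_{j-1}^{-1}z & z^{-1}\kappa_j
\end{array}
$$
Let $y_j$ be either product. Since $z|_{E_j}$ is close to the inclusion, $z(E_j)$ contains the shell $B(3j-\frac14)\setminus\tint B(3j-\frac92)$. So the table shows that $y_j$ is supported in $E_j$ and is a continuous function of $z|_{E_j}$. It equals $\id$ when $z|_{E_j}$ is the inclusion. As $u_{j-2}(h)$ is supported in $B(3j-5)$, it commutes with $y_j$, and
$$k_j=h_{j-1}\,y_j\,h_{j-1}^{-1}.$$

Now fix $(h^0,z^0)\in G\times L$, and choose $j_0\ge2$ such that $z^0=\id$ on $E_j$ for all $j\ge j_0$. By (W2), the last formula holds for all $j\ge j_0$ on a single neighborhood of $(h^0,z^0)$. There $k_j$ is a continuous function of $z|_{E_j}$ and of the restriction of $h$ to $e_{j-1}(B(3j-2))$. Both families of compact sets are locally finite, so (W2) gives continuity into the box product.
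\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_local}]
We use Pe{\l}czy\'nski's decomposition method. Put $Q=\square^\w P(S^n)$. Homeomorphisms of the non-compact manifold $\w\times S^n$ that are close to the identity preserve its components, so $Q\sim P(\w\times S^n)$. Re-indexing gives $Q\sim\square^\w Q$ and $Q\sim Q\times Q$.

By Proposition~\ref{prop_local} there are pointed pairs $A$ and $A'$ with $P(M)\sim A\times Q$ and $Q\sim A'\times P(M)$. The first relation gives
$$P(M)\sim A\times Q\times Q\sim P(M)\times Q .$$
The second gives
$$Q\sim\square^\w(A'\times P(M))\sim P(M)\times\square^\w(A'\times P(M))\sim P(M)\times Q .$$
Hence $P(M)\sim Q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
Apply Theorem~\ref{thm_local} to $M$, $M'$, $\IR^n$ and $\w\times\IR^n$. It shows that $G$, $G'$ and $\cbox^\w L$ are all locally homeomorphic to $L$. By (W1) and Proposition~\ref{prop_cone}, Theorem~\ref{thm_crit} applies. By Proposition~\ref{prop_global} and Theorem~\ref{thm_crit}\,(1),
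$$G\approx A\times L\approx A\times L\times L\approx G\times L,$$
and likewise $G'\approx G'\times L$. Both assertions now follow from Theorem~\ref{thm_crit}\,(2) and (3).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_types}]
The group $L$ is contractible by Proposition~\ref{prop_cone}, which gives (1). It also gives (3), because $\HH(N)\times L$ is an open subgroup of $\HH_c(N\sqcup\IR^n)$.

For (2) it suffices to show that the inclusion $\HH_c(\Int N)\to\HH(N;\partial N)$ is a homotopy equivalence. Take a collar $\partial N\times[0,2]$. For $t\in[0,1]$ let $c_t:N\to N$ be the embedding that maps $(y,s)$ to $(y,t+s(2-t)/2)$ and is the identity off the collar. For $g\in\HH(N;\partial N)$ let $g^t$ be $c_tgc_t^{-1}$ on $c_t(N)$ and the identity elsewhere. This is a homotopy on $\HH(N;\partial N)$ with $g^0=g$. The map $g\mapsto g^1$ is continuous into $\HH_c(\Int N)$, since the supports lie in $c_1(N)$.

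It remains to see that the homotopy is also continuous on $\HH_c(\Int N)$. For fixed $g$ in this group, the supports of the $g^t$ lie in one compact subset of $\Int N$, so $t\mapsto g^t$ is continuous. Let $d$ be a metric on $N$, and let $s(x)$ be the collar coordinate of $x$, with $s(x)=2$ off the collar. A neighborhood base at the identity is given by the conditions $d(g(x),x)<\varepsilon(s(x))$, with $\varepsilon$ continuous, positive and non-decreasing on $(0,2]$. The maps $c_t$ are uniformly equicontinuous and do not decrease $s$. Hence the homomorphisms $g\mapsto g^t$ are equicontinuous at the identity, and the homotopy is continuous.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_HGP}]
Suppose $\HH(N)$ is an $l_2$-manifold for one closed $n$-manifold $N$. By Theorem~\ref{thm_local}, every non-compact $n$-manifold $M$ satisfies $P(M)\sim P(\w\times N)\sim(\square^\w l_2,\cbox^\w l_2)$.

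Suppose (b) holds for one $M$. By Theorem~\ref{thm_local}, the conical groups $L$ and $\cbox^\w l_2$ are locally homeomorphic. Lemma~\ref{lem_ext} gives $L\approx\cbox^\w l_2$, and $\cbox^\w l_2\approx l_2\times\IR^\infty$ (see \cite{BMSY1}).

Finally, suppose (c) holds, and let $N$ be any closed $n$-manifold. By Proposition~\ref{prop_local}, an open neighborhood of $\id_N$ in $\HH(N)$ is a retract of an open subset of the locally convex space $l_2\times\IR^\infty$. By Dugundji's extension theorem, this metrizable neighborhood is an ANR. Being locally an ANR, the Polish group $\HH(N)$ is an ANR. It is not locally compact, so it is an $l_2$-manifold by \cite{DT}.
\end{proof}

\end{document}
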